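# An explicit counterexample to the Denjoy–Wolff theorem in convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracci and Ökten proved that the Denjoy–Wolff theorem fails in every domain that lies in a half-space and contains a sufficiently flat wedge. They deduced that it fails in some smooth bounded convex domain with no analytic discs in its boundary. We prove both results by writing down the self-map and computing its orbits, using only calculus estimates. We also strengthen their theorem on target sets in boundary discs.

## 1. Introduction

Let $F$ be a holomorphic self-map of a domain $\Omega\subset\mathbb C^N$. Its *target set* $T(F)$ consists of the points of $\partial\Omega$ that are cluster points of some orbit $(F^n(z))_{n\ge1}$. The domain has the *Denjoy–Wolff property* if, whenever $T(F)\neq\emptyset$, the iterates of $F$ converge locally uniformly to a single boundary point.

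The property holds for the ball (Hervé [H]), for bounded strongly convex $C^2$ domains (Abate [A]), and for bounded strictly convex domains (Budzyńska [B]). It also holds for bounded convex domains that are visible for the Kobayashi distance (Bharali–Maitra [BM]; see also [BO2, §4]). By a recent theorem of Nikolov [N], these include all bounded $\mathbb C$-strictly convex domains.

In the opposite direction, Bracci and Ökten [BO1] showed that the property can fail in a smooth bounded convex domain without boundary discs. To our knowledge, theirs is the only proof in the literature. We give a simpler one.

### Statements

Let $\mathbb D$ be the unit disc and $\mathbb H=\{\zeta\in\mathbb C:\operatorname{Re}\zeta>0\}$. Let $0''$ be the origin of $\mathbb C^{N-2}$. For $V\subset\mathbb H$, $\delta>0$ and a function $\Psi$ on $(0,\infty)$, the *wedge* of [BO1] is
$$
W(V,\Psi,\delta)=\{z\in\mathbb C^2:\ \|z\|<\delta,\ \ z_1\in V,\ \ \operatorname{Re}z_2>0,\ \ \operatorname{Re}z_1>\Psi(\operatorname{Re}z_2)\}.
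$$
Throughout, put
$$
\chi(t)=te^{-1/t}\quad(t>0),\qquad \chi(t)=0\quad(t\le0).
$$
This function is $C^\infty$ on $\mathbb R$ and strictly increasing on $(0,\infty)$. It is convex, because $\chi''(t)=t^{-3}e^{-1/t}>0$ for $t>0$.

**Theorem 1.** *Let $V\subset\mathbb H$ be a convex domain with $0\in\partial V$, whose boundary is $C^{1+\varepsilon}$-smooth at $0$ for some $\varepsilon>0$. Let $\delta>0$ and $\delta'=\min(\delta,1)/24$. Then every domain $\Omega\subset\mathbb C^N$, $N\ge2$, with*
$$
W(V,\chi,\delta)\times\{0''\}\subset\Omega\subset\{\operatorname{Re}z_1>0\}
$$
*has a holomorphic self-map $F$ without fixed points such that*
$$
T(F)=\{(0,it,0''):-\delta'\le t\le\delta'\}.
$$
*In particular, $\Omega$ does not have the Denjoy–Wolff property.*

**Theorem 2.** *The domain*
$$
\Omega_0=\{z\in\mathbb C^2:\ |z_1-1|^2+\chi(|\operatorname{Re}z_2|)+\chi(|\operatorname{Im}z_2|-1)<1\}
$$
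*is bounded and convex. Its boundary is $C^\infty$-smooth and contains no non-constant analytic disc. It does not have the Denjoy–Wolff property.*

Theorem 1 contains the main theorem of Bracci and Ökten [BO1, Theorem 1.4]. That theorem asserts the existence of some convex profile $\Psi_0$ and some $\delta'$, depending on $V$ and $\delta$. Here the single explicit profile $\chi$ works for all $V$ and $\delta$. Theorem 2 is [BO1, Theorem 1.2] with an explicit domain. Section 4, which is not needed for these results, strengthens the remaining theorem of [BO1].

### What is new

We keep one idea from [BO1]: project to the first coordinate, apply a map of one variable, and lift to the graph of an oscillating function. In [BO1], both one-variable functions come from Riemann maps, and most of the work concerns their boundary behaviour. We replace them by elementary functions.

| Task | Proof in [BO1] | Proof here |
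|---|---|---|
| Map $\mathbb H$ into $V$ | Riemann map; Kellogg–Warschawski and Julia–Wolff–Carathéodory theorems | $A(1+u+u^\beta)$ in the coordinate $u=1/z_1$ |
| Produce oscillation | Riemann map of an infinitely slit square; its prime ends | $i\sin\log\log v+8/\log v$ |
| Fit the graph in a wedge | Modification of $V$; a concave majorant lemma | Inequality (6) |
| Find the target set | Non-tangential convergence of orbits; an extension of Carathéodory's cluster set theorem | Asymptotic formula (8) |
| Obtain a smooth domain | A smooth convex minorant lemma; smoothing of corners | The formula for $\Omega_0$ |

The ingredients are familiar in other settings. The function $\sin\log\log$ is a standard example of slow oscillation, and fractional powers are the usual barriers for $C^{1+\varepsilon}$ boundaries. Domains shaped like $\Omega_0$ appear in the study of visibility in [BNT, §5] and [O].

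## 2. Proof of Theorem 1

All logarithms and powers are principal branches. We may assume $\varepsilon<1$, and we put $\beta=1-\varepsilon$. For a large constant $A$, chosen in Step 1, define
$$
h(u)=A(1+u+u^\beta),\qquad g(v)=i\sin(\log\log v)+\frac{8}{\log v}.
$$
The map is
$$
F(z)=\Big(\frac1v,\ \delta'g(v),\ 0''\Big),\qquad\text{where } v=h(1/z_1). \tag{1}
$$

### Step 1. The first coordinate lies in $V$

Since $V\subset\mathbb H$, the tangent to $\partial V$ at $0$ is the imaginary axis. So near $0$ the domain $V$ is given by $\operatorname{Re}\zeta>\varphi(\operatorname{Im}\zeta)$, where $\varphi(t)=O(|t|^{1+\varepsilon})$. Hence, for some $M>0$, it contains every $\zeta$ with $|\zeta|<1/M$ and $\operatorname{Re}\zeta>M|\zeta|^{1+\varepsilon}$. Writing $\zeta=1/v$, this says
$$
|v|>M\ \text{ and }\ \operatorname{Re}v>M|v|^\beta\quad\Longrightarrow\quad 1/v\in V. \tag{2}
$$

Put $c=\cos(\pi\beta/2)\in(0,1)$. Fix $A\ge\max(8,\,2/\delta,\,M)$ so large that $cA^{1-\beta}>3M$.

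Let $u\in\mathbb H$ and $v=h(u)$. Since $\operatorname{Re}u^\beta\ge c|u|^\beta$, we have
$$
\operatorname{Re}v\ge A\big(1+\operatorname{Re}u+c|u|^\beta\big)>A. \tag{3}
$$
With $R=\max(1,|u|)$ we have $\operatorname{Re}v\ge cAR^\beta$ and $|v|\le3AR$. Therefore
$$
\frac{\operatorname{Re}v}{|v|^\beta}\ge\frac{cA^{1-\beta}}3>M,
$$
and $1/v\in V$ by (2).

### Step 2. The image lies in the wedge

On the strip $|\operatorname{Im}s|<1$, both $|\sin s|$ and $|\cos s|$ are at most $\cosh1<2$. In particular, $\sin$ is $2$-Lipschitz there.

Let $v$ be as in Step 1, and write $L=\log v=x+iy$. By (3), $x>\log8>2>|y|$. So $g$ is holomorphic near $v$, and
$$
|\operatorname{Im}\log L|=\arctan\frac{|y|}x<\frac2x<1. \tag{4}
$$
Since $\sin$ is real on the real axis, the Lipschitz bound gives $|\operatorname{Im}\sin\log L|<4/x$. Also,
$$
\frac4x<\operatorname{Re}\frac8L=\frac{8x}{x^2+y^2}\le\frac8x .
$$
Together with $|\sin\log L|<2$ and $|8/L|<4$, these estimates give
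$$
0<\operatorname{Re}g(v)<\frac{12}x,\qquad |g(v)|<6. \tag{5}
$$
As $\delta'\le1/24$, the number $t=\operatorname{Re}(\delta'g(v))$ satisfies $0<t<1/(2x)<1$. Hence
$$
\chi(t)<e^{-2x}=\frac1{|v|^2}<\frac{\operatorname{Re}v}{|v|^2}=\operatorname{Re}\frac1v. \tag{6}
$$
Finally, $\|(1/v,\delta'g(v))\|<1/A+6\delta'<\delta$.

Thus $(1/v,\delta'g(v))\in W(V,\chi,\delta)$. So $F$ maps the whole half-space $\{\operatorname{Re}z_1>0\}$ holomorphically into $\Omega$. In particular, it is a self-map of $\Omega$.

### Step 3. The orbits

Fix $z\in\Omega$, and put $v_0=1/z_1$ and $v_{n+1}=h(v_n)$. By (1),
$$
F^n(z)=(1/v_n,\ \delta'g(v_n),\ 0'')\qquad(n\ge1).
$$
By (3), $\operatorname{Re}v_n>A^n$ for $n\ge1$. So $v_n\to\infty$, which shows that $z$ is not a fixed point. Moreover $v_{n+1}/v_n=A(v_n^{-1}+1+v_n^{\beta-1})\to A$, and so
$$
\log|v_{n+1}|-\log|v_n|\longrightarrow\log A. \tag{7}
$$
Averaging (7) and using $|\arg v_n|<\pi/2$, we get $(\log v_n)/n\to\log A$. Hence
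$$
\log\log v_n=\log(n\log A)+o(1).
$$
By (4) and the Lipschitz bound for $\sin$,
$$
F^n(z)=\big(0,\ i\delta'\sin\log(n\log A),\ 0''\big)+o(1). \tag{8}
$$

The real numbers $\log(n\log A)$ tend to infinity with gaps tending to $0$, so their sines have cluster set $[-1,1]$. Every orbit therefore has cluster set exactly $\{(0,it,0''):-\delta'\le t\le\delta'\}$. These points lie in $\overline\Omega$ and have first coordinate $0$, so they lie in $\partial\Omega$. This set is therefore $T(F)$. ∎

## 3. Proof of Theorem 2

Write $\Omega_0=\{\rho<1\}$, where $\rho(z)=|z_1-1|^2+\psi(z_2)$ and
$$
\psi(s+it)=\chi(s)+\chi(-s)+\chi(t-1)+\chi(-t-1).
$$
The function $\rho$ is smooth and convex, tends to infinity at infinity, and has minimum $0$. The gradient of a convex function vanishes only at its minima. So $\Omega_0$ is a bounded convex domain with smooth boundary $\{\rho=1\}$.

Let $f=(f_1,f_2):\mathbb D\to\partial\Omega_0$ be holomorphic. Taking the Laplacian of the identity $\rho\circ f=1$ gives
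$$
4|f_1'|^2+(\Delta\psi)(f_2)\,|f_2'|^2=0.
$$
We have $\Delta\psi\ge0$ everywhere, and $\Delta\psi>0$ off the imaginary axis. Hence $f_1'\equiv0$ and $(\operatorname{Re}f_2)f_2'\equiv0$. The second identity says that $(\operatorname{Re}f_2)^2$ has zero gradient. So $\operatorname{Re}f_2$ is constant, and therefore $f$ is constant.

Now let $V$ be the disc $\{\zeta:|\zeta|^2<\operatorname{Re}\zeta\}$. If $z\in W(V,\chi,1)$, then $|\operatorname{Im}z_2|<1$ and $\operatorname{Re}z_2>0$, so
$$
\rho(z)-1=\big(|z_1|^2-\operatorname{Re}z_1\big)+\big(\chi(\operatorname{Re}z_2)-\operatorname{Re}z_1\big)<0.
$$
Thus $W(V,\chi,1)\subset\Omega_0\subset\{\operatorname{Re}z_1>0\}$, and Theorem 1 applies. ∎

**Remark.** For this disc $V$, the condition $1/v\in V$ just means $\operatorname{Re}v>1$. A reader interested only in Theorem 2 can therefore skip Step 1 and run Steps 2 and 3 with $A=8$ and $h(u)=8(1+u)$. The resulting self-map of $\Omega_0$ is
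$$
F(z_1,z_2)=\Big(\frac1v,\ \frac{i}{24}\sin\log\log v+\frac1{3\log v}\Big),\qquad v=8+\frac8{z_1}.
$$
Its target set is $\{0\}\times i[-\frac1{24},\frac1{24}]$. This lies in the real segment $\partial\Omega_0\cap\{z_1=0\}=\{0\}\times i[-1,1]$.

## 4. A complement: target sets in boundary discs

Bracci and Ökten [BO1, Theorem 1.3] proved the following statement when $K$ is the principal part of a prime end of a bounded simply connected planar domain. By Carathéodory's theorem [BCD, Theorem 4.4.9], such a principal part is the cluster set of a Riemann map along a radius. It is therefore non-empty, compact and connected, so their result is a special case of ours.

**Theorem 3.** *Let $\Omega\subset\mathbb C^N$, $N\ge2$, be a bounded convex domain with $C^{1+\varepsilon}$ boundary. Suppose that $\partial\Omega$ contains an affine disc $p+\mathbb Dw$, $w\ne0$. Let $K\subset\mathbb C$ be any non-empty compact connected set. Then for every small $r>0$ there is a holomorphic self-map $F$ of $\Omega$ without fixed points such that $T(F)=p+rKw$.*

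**Proof.** Choose affine coordinates with $p=0$ and $\Omega\subset\{\operatorname{Re}z_1>0\}$. Since $\operatorname{Re}(\lambda w_1)\ge0$ for all $\lambda\in\mathbb D$, we have $w_1=0$. So we may also arrange that $w=(0,1,0'')$.

The $z_1$-axis is transverse to $\partial\Omega$ at $0$. Hence $V=\{\zeta:(2\zeta,0,0'')\in\Omega\}$ satisfies the hypotheses of Theorem 1. The midpoint of a point of $\Omega$ and a point of $\overline\Omega$ lies in $\Omega$, so
$$
V\times\tfrac12\mathbb D\times\{0''\}\subset\Omega. \tag{9}
$$
Take $h$ from Step 1 for this $V$, with $\delta=1$.

Fix $a_0\in K$. Since $K$ is compact and connected, for each $j\ge1$ there is a finite chain in $K$ from $a_0$ back to $a_0$ that has steps shorter than $1/j$ and passes within $1/j$ of every point of $K$. Concatenating these chains gives a sequence $(a_k)_{k\ge0}$ with cluster set $K$ and with $d_k=a_k-a_{k-1}\to0$. Define
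$$
G(v)=a_0+\sum_{k\ge1}d_k\,\frac{v}{v+e^k}\qquad(v\in\mathbb H).
$$
On $\mathbb H$ we have $|v+e^k|\ge\max(|v|,e^k)$, so the series converges locally uniformly.

Let $m\ge0$ be an integer and $e^m\le|v|<e^{m+1}$. For $k\le m$, the factor $v/(v+e^k)$ is within $e^{k-m}$ of $1$. For $k>m$, it is within $e^{m+1-k}$ of $0$. Thus
$$
|G(v)-a_m|\le\sum_{k\ge1}|d_k|\,e^{1-|k-m|}. \tag{10}
$$
Because $d_k\to0$, the right side is bounded and tends to $0$ as $m\to\infty$. In particular, $G$ is bounded on $h(\mathbb H)$. By (9), for small $r>0$ the formula
$$
F(z)=(1/v,\ rG(v),\ 0''),\qquad v=h(1/z_1),
$$
defines a holomorphic self-map of $\Omega$.

Along any orbit, $v_n\to\infty$ as in Step 3, so $F$ has no fixed point. By (7), the integers $m_n=\lfloor\log|v_n|\rfloor$ tend to infinity with bounded gaps. Since $d_k\to0$, the sequence $(a_{m_n})$ has the same cluster set $K$ as $(a_k)$. By (10), so does $(G(v_n))$. Hence $T(F)=\{0\}\times rK\times\{0''\}$. ∎
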